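\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\cog}{cog}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}

\title[Cogrowth of small unitriangular groups]{Undecidability and differential transcendence for the cogrowth of small unitriangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

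\begin{document}

\begin{abstract}
Congruence of cogrowth sequences is shown to be undecidable in $\UT(4,\Z)$ modulo~$8$, and in $\UT(5,\Z)$ modulo every integer that is not squarefree. Pak and Soukup proved undecidability for matrices of size about $10^{86}$ and the modulus $2^{40}$. The modulus $4$ is the least possible, and $\UT(3,\Z)$ is the only unitriangular group for which the existence of an undecidable modulus stays open. We also prove that every $\UT(m,\Z)$ with $m\ge4$ has a cogrowth series that is not D-algebraic.
\end{abstract}

\maketitle

\section{Introduction}

The number of closed walks on a Cayley graph of a nilpotent group has simple asymptotics, which say little about its generating function. Its residues can be far more complicated. Pak and Soukup \cite{PS22} showed that in an enormous unitriangular group these residues encode arbitrary Diophantine equations. Here we show that $4\times4$ matrices already suffice for undecidability. The construction determines the residues exactly, so it also yields cogrowth series that satisfy no algebraic differential equation.

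\subsection{Main results}
Let $\UT(m,\Z)$ be the group of upper triangular integer $m\times m$ matrices with unit diagonal. For a finite multiset $\cS=\cS^{-1}$ of its elements, let $\cog_\cS(n)$ count the words of length $n$ over $\cS$ with product~$1$. The \emph{cogrowth series} is $\Cog_\cS(t)=\sum_{n\ge0}\cog_\cS(n)t^n$. Generators are allowed to repeat in \cite[\S4.3]{PS22}, and the proof there depends on it. We say \emph{set} only when there are no repetitions.

\begin{theorem}[Main theorem]\label{t:main}
Fix positive integers $m$ and $q$ such that
\[
m\ge4 \text{ and } 8\mid q, \qquad\text{or}\qquad m\ge5 \text{ and $q$ is not squarefree.}
\]
Then no algorithm decides, for finite symmetric generating multisets $\cS,\cT$ of $\UT(m,\Z)$, whether
\begin{equation}\label{eq:cong}
\cog_\cS(n)\equiv\cog_\cT(n) \pmod q\qquad\text{for all } n\in\N.
\end{equation}
\end{theorem}

In \cite[Thm.~1.1]{PS22} this is proved for $q=2^{40}$ and some $m\le 9.6\cdot10^{85}$. For $q=4$ we need neither repeated generators nor a second sequence.

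\begin{theorem}\label{t:sets}
Fix $m\ge5$. No algorithm decides, for a finite symmetric generating set $\cS$ of $\UT(m,\Z)$, whether $\cog_\cS(n)$ is divisible by $4$ for all $n\ge1$.
\end{theorem}

Little room is left in either parameter. For $m\le2$ the group is abelian, and \eqref{eq:cong} is decidable by \cite[Thm.~1.2]{PS22}. Hence the least $m$ for which some modulus is undecidable is $3$ or~$4$. We do not settle the case $m=3$, nor that of squarefree $q\ge3$; see Section~\ref{s:final}. Among powers of two, the modulus $4$ is the least possible:

\begin{prop}\label{p:two}
For $q=2$ and every $m$, condition \eqref{eq:cong} is decidable.
\end{prop}

The undecidability in \cite{PS22} was a step towards showing that cogrowth series of nilpotent groups can be complicated as functions. We obtain the following.

\begin{theorem}\label{t:dalg}
For every $m\ge4$ there is a finite symmetric generating multiset $\cS$ of $\UT(m,\Z)$ such that $\Cog_\cS(t)$ is not D-algebraic. For $m\ge5$ one can take $\cS$ to be a set.
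\end{theorem}

In particular, these series are not D-finite and are not diagonals of rational functions. This strengthens \cite[Thm.~1.3]{PS22}, which rules out an algorithm for finding such a diagonal. It also removes the Diophantine conjecture assumed in \cite[Thm.~3.5]{PS22}.

\subsection{Historical background}
We mention only the closest work. A broad survey is in \cite[\S1.2]{PS22}.

\smallskip\noindent(1)
Kontsevich asked whether cogrowth series of linear groups are D-finite. Garrabrant and Pak \cite{GP17} found counterexamples, and Bell and Mishna \cite{BM20} showed that D-finiteness fails in all amenable groups of superpolynomial growth. For positive results, including virtually abelian groups, see \cite{Bis24,AER26}. According to \cite[\S1.2]{PS22}, Katzarkov, Kontsevich and Stanley then asked whether cogrowth series are at least D-algebraic. Theorem~\ref{t:dalg} answers this in the negative.

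\smallskip\noindent(2)
Bodart \cite{Bod24} proved that the virtually nilpotent group $\UT(3,\Z)\rtimes \Z/2\Z$ has a generating multiset whose cogrowth series is not D-finite. His argument uses the element of order two. To our knowledge, no nilpotent example was known.

\smallskip\noindent(3)
The proofs in \cite{GP17,PS22,Bod24} repeat certain generators, so that words using them often disappear modulo a prime power. Lemma~\ref{l:perturb} below is the simplest case of this device. Bodart \cite{Bod24} suggested looking instead for $2$-group actions on the set of all closed walks. Our treatment of the prime $2$ is of this kind.

\smallskip\noindent(4)
We use finite automata in place of Hilbert's tenth problem. Endrullis, Shallit and Smith \cite{ESS17} obtained undecidable problems from automata that read a word together with a shift of it. In Lemma~\ref{l:squares} the shift is produced by a single squaring. Lemma~\ref{l:frob} belongs to the dictionary between automata and algebra in characteristic $p$ developed by Christol \cite{Chr79} and Derksen \cite{Der07}.

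\subsection{Paper structure}
Section~\ref{s:not} fixes notation. Section~\ref{s:series} contains two elementary congruences and states a criterion for differential transcendence. Theorems~\ref{t:main} and~\ref{t:sets} are proved in Section~\ref{s:main}, and Theorem~\ref{t:dalg} in Section~\ref{s:dalg}. Section~\ref{s:final} lists the cases left open.

\section{Notation}\label{s:not}

Throughout, $G=\UT(m,\Z)$, and $e_{ij}\in G$ is the elementary matrix with an extra $1$ in position $(i,j)$. The entries of a matrix $A$ are written $A_{ij}$ or $[A]_{ij}$. In a group ring, $a\mapsto a^*$ is the linear extension of $g\mapsto g^{-1}$, and $\ct(a)$ is the coefficient of the identity. Thus $\ct(ab)=\ct(ba)$ and $\ct(a^*)=\ct(a)$. Both operations act on series in $t$ coefficientwise. If $f$ is the sum of the elements of $\cS$, then $\cog_\cS(n)=\ct(f^n)$. We write $\lambda\cdot\cS$ for $\lambda$ copies of $\cS$.

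Digits are listed from the least significant one, which has position $0$. We use three standard consequences of the theorems of Lucas and Kummer, for a prime $p$.
\begin{enumerate}
\item[(L1)] For $\xi\in\Z_p$, the residue of $\binom{\xi}{p^k-1}$ modulo $p$ is $1$ if $\xi\equiv-1 \pmod{p^k}$, and $0$ otherwise.
\item[(L2)] $\binom{2n}{n}$ is prime to $p$ if and only if all base $p$ digits of $n$ are less than $p/2$.
\item[(L3)] For $n\ge1$, the number $\binom{2n-1}{n}$ is odd if and only if $n$ is a power of $2$.
\end{enumerate}

\section{Cogrowth series}\label{s:series}

\subsection{Two elementary congruences}
Pair each letter of a symmetric multiset with an inverse letter, pairing each copy of the identity with itself. Reversing a word and replacing every letter by its partner is an involution, which we call \emph{inversion}. It preserves the set of words with product~$1$. Its fixed words are $vv^{-1}$ and $vsv^{-1}$, where $s$ is a copy of the identity, and they all have product~$1$.

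\begin{proof}[Proof of Proposition~\ref{p:two}]
Counting fixed words gives $\cog_\cS(2k)\equiv|\cS|^k$ and $\cog_\cS(2k+1)\equiv|\cS|^k\cog_\cS(1)$ modulo~$2$. So it suffices to test $n=1,2$.
\end{proof}

\begin{lemma}\label{l:perturb}
Let $\cS=\cS^{-1}$ and $\cB$ be finite multisets in $G$ with sums $f$ and $b$, and let $\cT=\cS\cup\lambda\cdot(\cB\cup\cB^{-1})$. Then for $n\ge1$,
\[
\cog_\cT(n)-\cog_\cS(n)\equiv 2\lambda n\,\ct(bf^{n-1})\pmod{\lambda^2}.
\]
If $\lambda$ is even, the congruence holds modulo $2\lambda^2$.
\end{lemma}

\begin{proof}
We have $\cog_\cT(n)=\sum_k\lambda^kc_k$, where $c_k$ counts the words of length $n$ over $\cS\sqcup\cB\sqcup\cB^{-1}$ with product $1$ and exactly $k$ letters from $\cB\sqcup\cB^{-1}$. Here $c_0=\cog_\cS(n)$ and $c_1=n\ct((b+b^*)f^{n-1})=2n\ct(bf^{n-1})$. It remains to see that $c_2$ is even. A word counted by $c_2$ and fixed by inversion has its two special letters in mirror positions. Exchanging these letters is a free involution on such words.
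\end{proof}

\subsection{Non-D-algebraic series}
A series $A\in\Z[[t]]$ is \emph{D-algebraic} if $t,A,A',\dots,A^{(k)}$ satisfy a nontrivial polynomial relation for some $k$. Equivalently, the field $\Q(t,A,A',\dots)$ has finite transcendence degree. Such series form a ring, which contains all D-finite series. The next criterion is a variant of \cite[Lemma~3.6]{PS22}, a special case of which is credited there to Garrabrant and Pak. We give an independent proof in Section~\ref{s:dalg}.

\begin{lemma}\label{l:dalg}
Let $A=\sum a_nt^n\in\Z[[t]]$, and let $n_1<n_2<\cdots$ be the odd integers $n$ for which $a_n$ is odd. Suppose that
\begin{enumerate}
\item this sequence is infinite and $n_{j+1}/n_j\to\infty$;
\item the number of classes modulo $2^c$ containing infinitely many $n_j$ is unbounded as $c\to\infty$.
\end{enumerate}
Then $A$ is not D-algebraic.
\end{lemma}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sets}}\label{s:main}

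We first reduce the halting problem to asking whether a finite automaton accepts some pair $(i,i^2)$. In characteristic $p$ the automaton can be simulated by commuting variables, so noncommutativity is needed only for one squaring. For $p=2$, symmetry lets us pass from the group to a space of cosets, on which a single element of the group ring can act as a matrix of any size (\S\ref{ss:cosets}--\ref{ss:two}). Odd primes need a different construction (\S\ref{ss:odd}).

\subsection{Computations via squares}
Fix a prime $p$. A word of length $k$ over $\{0,\dots,p-1\}^2$ represents a pair of integers $0\le i,j<p^k$ in base~$p$. For a language $\cL$ of such words, put
\[
Z(\cL)=\{(k,i): \text{$\cL$ contains a word of length $k$ representing } (i,i^2)\}.
\]
A \emph{machine} consists of a finite alphabet $\Sigma$ and regular languages $\mathrm{Init},\mathrm{Fin}\subseteq\Sigma^+$ and $\mathrm{Step}\subseteq(\Sigma\times\Sigma)^+$. A \emph{run} of width $n$ is a sequence $R_0,\dots,R_T\in\Sigma^n$ with $R_0\in\mathrm{Init}$, $R_T\in\mathrm{Fin}$, and all $(R_j,R_{j+1})\in\mathrm{Step}$. Take a new symbol $\#$ and identify $\Sigma\cup\{\#\}$ with $\{1,\dots,B-1\}$. Attach to a run
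\[
s=n+1,\qquad \ell=(T+1)s,\qquad h=h_0\cdots h_{\ell-1}=\#R_0\,\#R_1\cdots\#R_T .
\]

\begin{lemma}\label{l:squares}
From a machine one can compute a power $P=p^d$ and a regular language $\cL$ such that the runs are in bijection with $Z(\cL)$. The pair $(k,i)$ corresponding to a run has $k=d(4\ell+2s+3)$ and $i>0$, and the lowest $\ell$ digits of $i$ in base $P$ form the word $h$.
\end{lemma}

\begin{proof}
For an arbitrary word $h\in\{1,\dots,B-1\}^\ell$, set $h_\nu=0$ outside $0\le\nu<\ell$. For $1\le s\le\ell$, the \emph{overlay} of $(h,s)$ is the word of pairs $(h_\nu,h_{\nu-s})$, $0\le \nu<\ell+s$. Consider the regular language $\cO=\cO_0\cO_1^*\cO_2$, where
\begin{gather*}
\cO_0=\{(\#R,0\cdots0):R\in\mathrm{Init}\},\qquad \cO_2=\{(0\cdots0,\#R):R\in\mathrm{Fin}\},\\
\cO_1=\{(\#R',\#R):(R,R')\in\mathrm{Step}\}.
\end{gather*}
Both tracks of an overlay spell $h$ once zeros are removed, and $h$ splits uniquely at the symbols $\#$. Hence the overlay lies in $\cO$ exactly when $(h,s)$ comes from a run.

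Let $\mu=4B^2$, and choose $P=p^d>2\mu^2$. Consider the integers
\begin{equation}\label{eq:i}
i=H+P^eK,\qquad H=\mu P^\ell+\sum_{\nu<\ell}h_\nu P^\nu,\qquad K=1+BP^s,
\end{equation}
where $\ell,s\ge1$, $e>\ell$ and $h\in\{1,\dots,B-1\}^\ell$. Their base $P$ expansions $h\,\mu\,0^*\,1\,0^*B\,0^*$ form a regular language, and $i$ determines $h,e,s$. We have
\[
i^2=H^2+J,\qquad J=2P^eHK+P^{2e}K^2 .
\]
Expanded as a polynomial in $P$, the number $J$ has coefficients at most $2\mu(1+B)+B^2<\mu^2$, so these are its digits. Moreover $H<(\mu+\frac{B}{P-1})P^\ell$, which gives $\mu^2P^{2\ell}\le H^2<(\mu^2+1)P^{2\ell}$. When $H^2$ and $J$ are added, the carry into position $2\ell$ is at most $1$. Therefore:
\begin{itemize}
\item the digit of $i^2$ in position $2\ell$ lies in $[\mu^2,2\mu^2]$;
\item all higher digits of $i^2$ are those of $J$, and are less than $\mu^2$.
\end{itemize}

Let $\cL$ consist of the base $P$ representations of pairs $(i,j)$ satisfying the three conditions below, with each digit then written as $d$ digits in base $p$. Denote the base $P$ digits of $j$ by $j_\nu$.
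\begin{enumerate}
\item[(a)] The number $i$ has the form \eqref{eq:i}, and the last written base $P$ digit of $j$ is nonzero.
\item[(b)] The largest $\nu$ with $j_\nu\ge\mu^2$ is $e-1$.
\item[(c)] The least $N\ge0$ with $2B^2\mid j_{e+N}$ satisfies $N>s$, and $\cO$ contains a word $(a_\nu,b_\nu)_{0\le\nu<N}$ with $j_{e+\nu}\equiv2(a_\nu+Bb_\nu)\pmod{2B^2}$.
\end{enumerate}
Positions $e$ and $e+s$ are marked in $i$, so a finite automaton can check these conditions.

Suppose that (a) holds and $j=i^2$. Then (b) says precisely that $e=2\ell+1$. In that case $j$ has $2(e+s)+1=4\ell+2s+3$ digits, and since $B^2\mid\mu$,
\[
j_{e+\nu}\equiv2(h_\nu+Bh_{\nu-s})\pmod{2B^2}\qquad(0\le\nu\le2\ell).
\]
If $s>\ell$, then $N=\ell$ and (c) fails. If $s\le\ell$, then $N=\ell+s$, and (c) says that the overlay of $(h,s)$ lies in $\cO$.
\end{proof}

From now on $\cL$ is a language produced by this lemma, and $Z=Z(\cL)$.

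\subsection{Automata via matrix powers}
Let $F_k\in\F_p[x,z]$ be the sum of $x^iz^j$ over all pairs $(i,j)$ represented by words of length $k$ in $\cL$. Its degree in each variable is less than $p^k$. The coefficient $[x^iz^{i^2}]F_k$ is $1$ if $(k,i)\in Z$, and $0$ otherwise.

\begin{lemma}\label{l:frob}
One can compute a square matrix $\Xi(x,z)$ over $\F_p[x,z]$ with $[\Xi^{p^k}]_{21}=F_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $\cL$ with initial state $\alpha_0$. Define $F_{\alpha,k}$ like $F_k$, but starting from the state~$\alpha$. Let $A_{\alpha\beta}$ be the sum of $x^az^b$ over the letters $(a,b)$ leading from $\alpha$ to~$\beta$. Since $F(x^p,z^p)=F(x,z)^p$, we have $F_{\alpha,k+1}=\sum_\beta A_{\alpha\beta}F_{\beta,k}^p$.

Adjoin to $\F_p[x,z]$ commuting variables $X_\alpha$, subject to $X_\beta^p=\sum_\alpha X_\alpha A_{\alpha\beta}$. In a monomial order that compares the $X$-degree first, the leading monomials $X_\beta^p$ are pairwise coprime, so the relations form a Gr\"obner basis. The resulting algebra is thus free over $\F_p[x,z]$ on the monomials in the $X_\alpha$ with all exponents below~$p$. Order this basis so that it starts with $1,X_{\alpha_0}$. For $\xi=\sum_\alpha X_\alpha F_{\alpha,0}$, induction gives $\xi^{p^k}=\sum_\alpha X_\alpha F_{\alpha,k}$. Let $\Xi$ be the matrix of multiplication by~$\xi$.
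\end{proof}

\subsection{Walks on cosets}\label{ss:cosets}
In \S\ref{ss:cosets}--\ref{ss:two} we take $p=2$ and $m\ge4$. Let $\tau$ be the automorphism of $G$ given by conjugation by the diagonal matrix with entries $1,-1,1,-1$, followed by $m-4$ ones. Let $Y$ be its fixed subgroup, and let $\sigma(g)=\tau(g)^{-1}$. This is an anti-automorphism. Extend $\tau$ and $\sigma$ linearly to $\F_2[G]$.

Let $V$ be the $\F_2$-space with basis $G/Y$, and let $o$ be the coset $Y$. Write $v(\omega)$ for the coefficient of a coset $\omega$ in $v\in V$. Both $\F_2[G]$ and $\tau$ act on $V$. \emph{The only coset fixed by $\tau$ is $o$.} Indeed, if $g^{-1}\tau(g)\in Y$, then this element is both fixed and inverted by $\tau$. It is trivial because $G$ is torsion-free.

Call a finite subset of $G\setminus Y$ \emph{balanced} if it is invariant under $\tau$ and under $g\mapsto g^{-1}$.

\begin{lemma}\label{l:cosets}
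{\rm(a)} For $a\in\F_2[G][[t]]$ we have $\ct(\sigma(a)a)=(\sigma(a)a\,o)(o)=\big((ao)(o)\big)^2$.

{\rm(b)} Let $\cS$ be balanced, with sum $f\in\F_2[G]$, and let $n\ge1$. Suppose that $f^no=v+\tau v$, where the coefficients of $v\in V$ add up to $0$. Then $\cog_\cS(n)\equiv|\cS|^n+2v(o)\pmod4$.
\end{lemma}

\begin{proof}
(a) Write $a=\sum a_gg$ and $v=ao$. The first expression is $\sum_g a_ga_{\tau(g)}$. For the standard bilinear form on $V$ the adjoint of $\sigma(a)$ is $\tau(a)$, so the second expression is $\sum_\omega v(\omega)v(\tau\omega)$. In both sums the terms not fixed by $\tau$ cancel in pairs, leaving $v(o)^2$.

(b) For $g\in Y$, the involution $\tau$ acts freely on the words of length $n$ with product $g$, so their number is even. The number is the same for $g$ and $g^{-1}$. Hence $\cog_\cS(n)\equiv N(o)\pmod4$, where $N(\omega)$ counts the words of length $n$ with product in $\omega$. Since $N(\tau\omega)=N(\omega)$, we have $N(o)=|\cS|^n-2\sum N(\omega)$, with one term for each pair $\{\omega,\tau\omega\}$, $\omega\ne o$. Modulo $2$ the last sum equals $\sum_{\omega\ne o}v(\omega)=v(o)$.
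\end{proof}

We now introduce coordinates. Put
\[
x=e_{12},\quad u=e_{23},\quad c=e_{34},\quad z=e_{14},\quad w=e_{25},\qquad y=e_{13},\quad r=e_{24},
\]
omitting $w$ and $e_{15}$ everywhere when $m=4$. The map $\tau$ inverts $x,u,c,z,w$ and fixes $y,r,e_{15}$. The elements $u,w,z,y,r,e_{15}$ are a basis of a free abelian group, normalized by the commuting elements $x$ and $c$. Let $G_0$ be generated by this abelian group and $x$. Then $Y\cap\langle c\rangle G_0=\langle y,r,e_{15}\rangle$, and the orbit of $o$ under $\langle c\rangle G_0$ consists of the distinct cosets $c^\gamma x^iu^lw^{l'}z^jo$. Let $V_\gamma$ be the span of those with a given $\gamma$, and identify
\[
V_0=\F_2[x^{\pm1},u^{\pm1},w^{\pm1},z^{\pm1}].
\]
For $v\in V_0$ the coefficient $v(o)$ is the constant term.

The elements $y,e_{15},z$ are central in $G_0$, and the first two act trivially on $V_0$. Hence $x,u,w,z$ act on $V_0$ by multiplication. Matrix multiplication gives $rx^i=x^irz^{-i}$ and $yc^\gamma=c^\gamma yz^\gamma$, and $z$ commutes with $c$. Consequently,
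\begin{equation}\label{eq:action}
\text{$r$ acts on $V_0$ by the substitution $x\mapsto xz^{-1}$,}\qquad\text{$y$ acts on $V_\gamma$ as $z^\gamma$.}
\end{equation}

\subsection{Simulating a matrix}
Let $Q$ be a finite set of \emph{states} with an involution $a\mapsto\bar a$. Let $\chi$ be the column vector with $\chi_a=1$ if $a=\bar a$, and $\chi_a=0$ otherwise. A \emph{network} on $Q$ is a matrix $M$ over $\F_2[G_0]$ with $M_{\bar b\bar a}=\sigma(M_{ab})$. We view $M_{ab}$ as the weight of an edge $b\to a$, and multiply weights along a path from right to left.

\begin{lemma}\label{l:network}
From $Q$ and its involution one can compute $\Delta\in1+z^{-1}\F_2[z^{-1}]$ with $\Delta(1)=0$, and $C_a\in\F_2[c^{\pm1}]$ with $\ct(C_a)=\chi_a$, having the following property. From a network $M$ on $Q$ one can compute a balanced set whose sum $f\in\F_2[G]$ satisfies
\[
f^no=v_n+\tau v_n,\qquad v_n=\sum_{a\in Q}C_{\bar a}\,[(\Delta M)^n\chi]_a\,o\qquad(n\ge1).
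\]
Moreover, for all $n\ge0$ the $V_0$-component of $C_af^no$ is $[(\Delta M)^n\chi]_a\,o$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $I_j=\sum_{-j<\gamma\le j}c^\gamma$. The intervals $(-j,j]$ and $[-k,k)$ share $2j-1$ integers if $j=k$, and $2\min(j,k)$ integers otherwise. The intervals $(-j,j]$ and $(-k,k]$ always share $2\min(j,k)$ integers. So over $\F_2$,
\[
\ct(I_jI_k)=\delta_{jk},\qquad \ct(I_j\,\tau(I_k))=0 .
\]
To a fixed state assign $C_a=I_j$. To a pair $a\neq\bar a$ assign $C_a=I_j+I_{j+1}$ and $C_{\bar a}=I_{j+1}+I_{j+2}$. Use disjoint sets of indices for different orbits. Then $\ct(C_a)=\chi_a$ and
\begin{equation}\label{eq:orth}
\ct(C_aC_{\bar b})=\delta_{ab},\qquad \ct(C_a\,\tau(C_b))=0 .
\end{equation}
Let $D$ be twice the largest index used, and put
\[
\pi=\prod_{\gamma=1}^Dz^{-\gamma}\big(y+y^{-1}+z^\gamma+z^{-\gamma}\big),\qquad\Delta=\prod_{\gamma=1}^D\big(1+z^{-2\gamma}\big).
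\]
The element $\pi$ is central in $\F_2[G_0]$ and fixed by $\sigma$. By \eqref{eq:action} it acts on $V_0$ as $\Delta$, and both $\pi$ and $\tau(\pi)$ annihilate $V_\gamma$ for $0<|\gamma|\le D$. Define
\[
g=\sum_{a,b\in Q}C_{\bar a}\,\pi M_{ab}\,C_b,\qquad f=g+\tau(g).
\]
Since $\sigma(C_a)=C_a$, the network condition gives $\sigma(g)=g$. Thus $f$ is fixed by $\sigma$ and $\tau$. Elements of $Y$ cancel in $g+\tau(g)$, so the support of $f$ is balanced.

For $\eta\in V_0^Q$ write $J\eta=\sum_aC_{\bar a}\eta_a$. The vectors $C_bJ\eta$ and $C_b\,\tau(J\eta)$ lie in $\bigoplus_{|\gamma|\le D}V_\gamma$. By \eqref{eq:orth}, their $V_0$-components are $\eta_b$ and $0$, respectively. The $V_0$-component of $C_bo$ is $\chi_bo$. Therefore
\[
go=J(\Delta M\chi\, o),\qquad gJ\eta=J(\Delta M\eta),\qquad g\,\tau(J\eta)=0 .
\]
These identities and their images under $\tau$ give the formula for $f^no$ by induction. The last assertion follows from the components just computed.
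\end{proof}

\subsection{The construction for $p=2$}\label{ss:two}
Our target is the series
\[
\vartheta(t)=\sum_{(k,i)\in Z}t^{2^k+i}\ \in\ \F_2[[t]].
\]
Since $i<2^k$, the exponents are distinct. Thus $\vartheta=0$ if and only if $Z$ is empty.

Lemma~\ref{l:network} introduces an unwanted factor $\Delta$ at every step. We neutralize it by making its total exponent a large power of~$2$. Let $\mathcal G$ be the digraph whose vertices are $0$, $\infty$, and the indices $1,2,\dots$ of $\Xi$. The state sets of our networks will be built from this vertex set alone, so $\Delta$ is known before any weights are chosen. Take a power of two $W\ge\deg_x\Xi+2$. Then $\widetilde\Xi=\Delta^{W-2}\,\Xi(x/\Delta,z)$ has entries in $\F_2[x,z^{\pm1}]$. For indices $a,b$ of $\Xi$, the edges of $\mathcal G$ and their weights are
\[
0\to a:\ \ u\,\widetilde\Xi_{a1},\qquad\quad b\to a:\ \ (u+u^{-1})\Delta\,\widetilde\Xi_{ab},\qquad\quad 2\to\infty,\ \ \infty\to\infty:\ \ \kappa=zx^{-1}r^2 .
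\]
Let $\rho_n$ be $\Delta^{n+1}$ times the total weight of the paths of length $n$ from $0$ to $\infty$, and let $\rho=\sum\rho_nt^n$.

\begin{lemma}\label{l:rho}
We have $(\rho o)(o)=\vartheta(t)$.
\end{lemma}

\begin{proof}
A path consists of $N\ge1$ edges of the first two kinds, followed by $i\ge1$ edges of weight~$\kappa$. For given $N$ and $i$, these paths contribute to $\rho_{N+i}\,o$ the vector
\[
u(u+u^{-1})^{N-1}\,\Delta^{WN+i}\,\kappa^i\Big([\Xi^N]_{21}(x/\Delta,z)\Big).
\]
By (L3), the constant term of $u(u+u^{-1})^{N-1}$ is $1$ if $N=2^k$ with $k\ge1$, and $0$ otherwise. For $N=2^k$ the matrix entry is $F_k$. By \eqref{eq:action}, $\kappa$ sends $x^j$ to $x^{j-1}z^{1-2j}$. So only the terms with $x^i$ matter, and $\kappa^i$ sends $x^i$ to $z^{-i^2}$. We are left with the constant term of
\[
\Delta^{W2^k}z^{-i^2}\,[x^i]F_k .
\]
Now $\Delta^{W2^k}=\Delta(z^{W2^k})$ is $1$ plus terms of degree at most $-2^k$, while $\deg_zF_k<2^k$. The constant term is therefore $[x^iz^{i^2}]F_k$. Finally, all $(k,i)\in Z$ have $k,i\ge1$.
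\end{proof}

Turn $\mathcal G$ into a network $\mathcal N$ as follows. Set $\bar0=0$, and add a new state $\bar a$ for each vertex $a\ne0$. For each edge $b\to a$ of weight $g$, add an edge $\bar a\to\bar b$ of weight $\sigma(g)$.

\begin{prop}\label{p:eight}
Let $m\ge4$ and $8\mid q$. One can compute finite symmetric multisets $\cS,\cT$ in $G$ with
\[
\Cog_\cT(t)-\Cog_\cS(t)\equiv\tfrac q2\,t\,\vartheta(t^2)\pmod q .
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:network} to $\mathcal N$, obtaining $\cS$ and $f$. No path from $0$ reaches a new state, so $(\Delta C_\infty f^no)(o)=(\rho_no)(o)=[t^n]\vartheta$. The elements $\Delta$, $C_\infty$ and $f$ are fixed by $\sigma$. Lemma~\ref{l:cosets}(a) with $a=\Delta C_\infty f^n$ therefore gives
\[
\ct(bf^{2n})=[t^n]\vartheta,\qquad\text{where } b=(\Delta C_\infty)^2\in\F_2[G].
\]
Now apply Lemma~\ref{l:perturb} with $\lambda=q/4$, taking for $\cB$ the support of $b$. Since $\lambda$ is even, $q$ divides $2\lambda^2$.
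\end{proof}

Modulo $4$, Lemma~\ref{l:perturb} cannot be used to read off the state $\infty$. Instead we let the walks return to~$0$. They can then make many round trips, and the variable $w$ serves to cancel the unwanted ones.

\begin{sublemma}\label{l:gamma}
Let $\Gamma=\left(\begin{smallmatrix}1+w^2&w^{-1}\\ w^{-1}&0\end{smallmatrix}\right)$ over $\F_2[w^{\pm1}]$. For $k\ge1$, we have $\ct(\tr\Gamma^k)=1$ if and only if $k$ is a power of $2$.
\end{sublemma}

\begin{proof}
Put $A=Xw^2+X^2w^{-2}$. The logarithmic derivative of $\det(I-X\Gamma)=1+X+A$ gives
\[
\sum_{k\ge1}X^k\tr\Gamma^k=\frac{X+Xw^2}{1+X+A}=\sum_{n\ge0}\frac{(X+Xw^2)A^n}{(1+X)^{n+1}} .
\]
Let $s=X/(1+X)$. By (L2) and (L3), the constant term in $w$ is $s+\sum_{j\ge0}\big(X^3/(1+X)^2\big)^{2^j}$. Since $X^3/(1+X)^2=X+s+s^2$, this telescopes to $\sum_{j\ge0}X^{2^j}$.
\end{proof}

\begin{prop}\label{p:four}
Let $m\ge5$. One can compute a finite symmetric generating set $\cS$ of $G$ with
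\[
\Cog_\cS(t)\equiv1+2\sum_{j\ge0}\big(t\,\vartheta(t^2)\big)^{2^j}\pmod4 .
\]
\end{prop}

\begin{proof}
Take two disjoint copies of $\mathcal N$, indexed by $1$ and $2$. For $\alpha,\beta\in\{1,2\}$, add an edge $\infty_\alpha\to\overline{\infty}_\beta$ of weight $\Delta\Gamma_{\beta\alpha}$. Here and in both copies, $\Delta$ is the polynomial belonging to the doubled state set. The result is a network, since $\Delta\Gamma$ is symmetric and its entries are fixed by $\sigma$. Its fixed states are $0_1$ and $0_2$. Let $\cS$ and $v_n$ be given by Lemma~\ref{l:network}.

Consider the paths from $0_\alpha$ to $0_\beta$ of positive length that meet no fixed state on the way. Each runs through copy $\alpha$ of $\mathcal G$, uses one added edge, and returns through the mirror image of copy $\beta$. With a factor $t\Delta$ for each edge, their total weight is $t\,\sigma(\rho)\Gamma_{\beta\alpha}\rho$. On $V_0$ this acts as $\Gamma_{\beta\alpha}L$, where $L=t\,\sigma(\rho)\rho$ does not involve $w$. In characteristic $2$, the entries of the symmetric matrix $\Gamma^k$ add up to its trace. Hence
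\[
\sum_{n\ge1}v_n(o)\,t^n=\sum_{k\ge1}\ct(\tr\Gamma^k)\,(L^ko)(o)=\sum_{j\ge0}(L^{2^j}o)(o).
\]
By Lemmas~\ref{l:cosets}(a) and~\ref{l:rho}, $(Lo)(o)=t\vartheta(t)^2=t\vartheta(t^2)$. As $\sigma(L)=L$, repeated use of Lemma~\ref{l:cosets}(a) gives $(L^{2^j}o)(o)=(t\vartheta(t^2))^{2^j}$.

Next we enlarge $\cS$ so that it generates $G$. The central element $\zeta=e_{1m}$ lies in $Y$, so it acts trivially on $V$. Take the generators $e_{i,i+1}$ of $G$, and multiply those lying in $Y$ by $x$. For each of the resulting generators $g\notin Y$, adjoin to $\cS$ the elements
\[
g\zeta^N,\quad g\zeta^{N+1},\quad\tau(g)\zeta^N,\quad\tau(g)\zeta^{N+1}
\]
and their inverses. Since $gY\ne\tau(g)Y$, these eight elements are distinct and new for large $N$. Their sum acts as zero on $V$. The enlarged set is balanced and generates $G$, and the vectors $f^no$ are unchanged.

The coefficients of $v_n$ add up to $0$ because $\Delta(1)=0$. Lemma~\ref{l:cosets}(b) gives $\cog_\cS(n)\equiv|\cS|^n+2v_n(o)\pmod4$ for $n\ge1$. Since $\cog_\cS(1)=0$ and $v_1(o)=0$, we get $4\mid|\cS|$, and the formula follows.
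\end{proof}

\subsection{The construction for odd primes}\label{ss:odd}
Let $p$ be odd and $m\ge5$. Write $r_k=(p^k-1)/(p-1)$. Let $\theta_k\in\F_p$ be the number of $i$ with $(k,i)\in Z$; in particular $\theta_k=0$ for $k<0$.

\begin{prop}\label{p:odd}
One can compute $e\ge1$ and $b,f\in\F_p[G]$ with $f^*=f$ such that $\ct(bf^n)$ equals $\theta_{k-e}$ times a nonzero scalar if $n=r_k$, and vanishes for all other $n\geq 0$.
\end{prop}

\begin{proof}
In this proof we rename the group elements:
\[
x=e_{13},\quad y=e_{35}^{-2},\quad z=e_{15},\quad\kappa=(xyz)^{-1},\qquad u_1=e_{14},\quad u_2=e_{24},\quad u_3=e_{25}.
\]
They generate the direct product of $G'=\langle x,y,z\rangle$ and $\langle u_1,u_2,u_3\rangle\cong\Z^3$. Matrix multiplication gives $\kappa^{-s}=x^sy^sz^{s^2}$. Hence
\begin{equation}\label{eq:triangle}
x^iz^jy^l\kappa^s=1\quad\Longleftrightarrow\quad l=s=i\ \text{ and }\ j=i^2 .
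\end{equation}

\emph{Step 1: a rational series over $G'$.}
Choose $e$ with $r_e>2\deg_x\Xi$, and let $\widehat\Xi=\Xi(xt^{-2},z)$. The matrices $t^{r_e}\widehat\Xi$ and $t^{p^e}\widehat\Xi^{p-1}$ have entries in $t\,\F_p[x,z,t]$. By Cramer's rule,
\[
\sum_{N\ge0}t^{p^eN+r_e}\big[\widehat\Xi^{(p-1)N+1}\big]_{21}=U_1/U_2,
\]
where $U_1,U_2\in\F_p[x,z,t]$ and $U_2\equiv1\pmod t$. Put $\Psi=(1-t\kappa)(1-ty)U_2$, so that
\[
U_1\Psi^{-1}=(U_1/U_2)\sum_{l,s\ge0}t^{l+s}y^l\kappa^s .
\]
In each term selected by \eqref{eq:triangle}, the factors $t^{-2i}$ and $t^{l+s}$ cancel. For $k\ge e$ we have $r_k=p^er_{k-e}+r_e$, and for $k<e$ we have $r_k<r_e$. So Lemma~\ref{l:frob} gives $[t^{r_k}]\ct(U_1\Psi^{-1})=\theta_{k-e}$.

\emph{Step 2: replacing the inverse by a power.}
Put $\Phi(t)=t^{-1}(\Psi^*\Psi)^{p-1}$ and $A(t)=\Psi^*U_1$. Then $\Phi^*=\Phi$. Since $\Psi^*\Psi\equiv1\pmod t$, we have $(\Psi^*\Psi)^{p^k}\equiv1\pmod{t^{p^k}}$. As $r_k<p^k$, it follows that
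\begin{equation}\label{eq:power}
[t^0]\ct(A\Phi^{r_k})=[t^{r_k}]\ct\big(\Psi^*U_1\Psi^{-1}(\Psi^*)^{-1}\big)=\theta_{k-e}.
\end{equation}

\emph{Step 3: replacing $t$ by symmetric elements.}
Let $v_j=u_j+u_j^{-1}$, $\alpha=v_3+2$ and $\beta=v_3-2$. Over $\Q$, for $i,j\ge0$,
\[
\ct(\alpha^i\beta^j)=4^{i+j}\binom{i-1/2}{i+j}.
\]
For $i=0$ both sides equal $(-1)^j\binom{2j}{j}$, and the general case follows from $\alpha=\beta+4$ and Pascal's rule. (Up to sign these are the super Catalan numbers \cite{Ges92}.) By (L1), if $2M+1$ is a power of $p$ and $|j|\le M$, then
\begin{equation}\label{eq:delta}
\ct(\alpha^{M+j}\beta^{M-j})\equiv\delta_{j0}\pmod p .
\end{equation}
Choose a power $E$ of $p$ such that all exponents of $t$ in $A$ and $\Phi$ are at most $(E-1)/2$ in absolute value. After cancelling the denominators, the expressions
\[
f=v_1^2\,v_2^{2p-2}\,(\alpha\beta)^{E(p-1)/2}\,\Phi(\alpha/\beta),\qquad b=v_2^2\,(\alpha\beta)^{(E-1)/2}A(\alpha/\beta)
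\]
define elements of $\F_p[G]$, and $f^*=f$.

The variables $u_1,u_2$ contribute to $\ct(bf^n)$ the factor $\binom{2n}{n}\binom{2n'}{n'}$, where $n'=(p-1)n+1$. If this factor is nonzero, then by (L2) the addition $n+n'=pn+1$ has no carries. The digits of $n$ then satisfy $1\ge n_0\ge n_1\ge\cdots$, so $n=r_k$ for some $k$. Conversely, for $n=r_k$ we have $n'=p^k$, and the factor is nonzero. In this case the remaining factor is
\[
\ct\big((\alpha\beta)^M\,(A\Phi^{r_k})(\alpha/\beta)\big),\qquad 2M+1=Ep^k .
\]
By \eqref{eq:delta} and \eqref{eq:power}, it equals $\theta_{k-e}$.
\end{proof}

\subsection{End of the proof}\label{ss:end}
Take a deterministic Turing machine with a one-way infinite tape, started on the blank tape. Let $\mathrm{Init}$, $\mathrm{Step}$ and $\mathrm{Fin}$ describe its initial configuration, its moves and its halting configurations on the first $n$ cells, for all $n\ge1$. These languages are regular. If the Turing machine does not halt, there are no runs and $Z=\varnothing$. If it halts after $T$ steps, there is exactly one run for each width large enough to contain the computation, and no other run. Then $Z\neq\varnothing$. Moreover $k=d((4T+6)s+3)$ determines the run, so some $\theta_k$ equals~$1$.

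Theorem~\ref{t:sets} now follows from Proposition~\ref{p:four}, since the sum there has odd part $t\vartheta(t^2)$, and so vanishes if and only if $Z=\varnothing$.

For Theorem~\ref{t:main}, note that adjoining $q$ copies of every $e_{i,i+1}^{\pm1}$ makes a multiset generate $G$ and does not change its cogrowth modulo $q$. So it suffices to compute symmetric multisets for which \eqref{eq:cong} is equivalent to $Z=\varnothing$. Three cases cover the hypothesis.
\begin{itemize}
\item If $8\mid q$ and $m\ge4$, use Proposition~\ref{p:eight}.
\item If $q=4q'$ with $q'$ odd and $m\ge5$, let $\cS$ be given by Proposition~\ref{p:four}, and let $\cT$ be the corresponding set for a machine without runs. Use $q'\cdot\cS$ and $q'\cdot\cT$. This multiplies both sequences by $(q')^n$.
\item If $p^2\mid q$ for an odd prime $p$ and $m\ge5$, lift the coefficients of $f$ and $b$ in Proposition~\ref{p:odd} to $\{0,\dots,p-1\}$. Apply Lemma~\ref{l:perturb} with $\lambda=q/p$, so that $q\mid\lambda^2$. The difference at length $n+1$ is $2\lambda(n+1)\ct(bf^n)$ modulo $q$. Since $r_k+1$ is prime to $p$, all differences vanish if and only if all $\theta_k$ do. \qed
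\end{itemize}

\section{D-algebraic series}\label{s:dalg}

\subsection{Proof of Lemma~\ref{l:dalg}}
Suppose that $\Q(t,A,A',\dots)$ has transcendence degree less than $d$ over $\Q(t)$. Choose $c\ge1$ and distinct classes $b_1,\dots,b_d$ modulo $2^c$, each containing infinitely many $n_j$. These classes are odd. The series
\[
\sum_{n\ge0}\binom{n-b_i-1}{2^c-1}a_nt^n\ \in\ \Z[[t]]\qquad(1\le i\le d)
\]
are obtained from $A$ by applying polynomials in $t\frac{d}{dt}$. So they satisfy a nontrivial polynomial relation over $\Z[t]$, which we may take to be nonzero modulo~$2$. By (L1), their reductions modulo $2$ are the series $A_i=\sum_{n_j\equiv b_i}t^{n_j}$. Hence $\mathbf A=(A_1,\dots,A_d)$ is a zero of some nonzero $\Pi\in\F_2[t][X_1,\dots,X_d]$.

Choose such a $\Pi$ of least total degree in the $X_i$. This degree is positive, and we may assume that $X_1$ occurs in $\Pi$. Let $\mathbf A_j$ be obtained from $\mathbf A$ by deleting all terms of degree above $n_j$. The polynomial $\Pi(\mathbf A_j)$ has degree $O(n_j)$ and is divisible by $t^{n_{j+1}}$. By (1), it vanishes for all large $j$.

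There are infinitely many $j$ with $n_{j+1}\equiv b_1$. For large $j$ of this kind, the polynomial $\Pi(\mathbf A_j+(X,0,\dots,0))$ vanishes at $X=t^{n_{j+1}}$, while its coefficients have degree less than $n_{j+1}$ in $t$. So all these coefficients are zero. The top one is $\Pi_1(\mathbf A_j)$, where $\Pi_1$ is the leading coefficient of $\Pi$ with respect to $X_1$. Letting $j\to\infty$ gives $\Pi_1(\mathbf A)=0$, contrary to the minimality of $\Pi$. \qed

\subsection{Proof of Theorem~\ref{t:dalg}}
Consider the following machine. Each cell holds a bit and possibly a pebble, and the bits of a row are read as a binary number, least significant first. An initial row has arbitrary bits and a single pebble, in the first cell. A step moves the pebble one cell to the right and decreases the number by~$1$. A final row has the pebble in the last cell and the number $0$. These conditions are regular. For each width $n\ge1$ there is exactly one run. It has $n$ rows and starts from the number $n-1$.

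Apply Lemma~\ref{l:squares} with $p=2$, and let $(k_n,i_n)\in Z$ correspond to the run of width $n$. The exponents of $t\vartheta(t^2)$ are
\[
N_n=2(2^{k_n}+i_n)+1,\qquad k_n=d(4n^2+6n+5),\qquad i_n<2^{k_n}.
\]
Thus $N_{n+1}/N_n\to\infty$. For $n\ge b$, the residue of $N_n$ modulo $2P^{b+1}$ records the first $b$ cells of the initial row, that is, the residue of $n-1$ modulo $2^b$. So $2^b$ classes modulo this power of two contain infinitely many $N_n$. By Lemma~\ref{l:dalg}, an integer series whose odd part is congruent to $t\vartheta(t^2)$ modulo $2$ is not D-algebraic.

For $m\ge5$, apply this to $(\Cog_\cS-1)/2$, with $\cS$ from Proposition~\ref{p:four}. For $m=4$, take $\cS$ and $\cT$ from Proposition~\ref{p:eight} with $q=8$, and make them generate $G$ as in \S\ref{ss:end}. Then $(\Cog_\cT-\Cog_\cS)/4$ is not D-algebraic, so at least one of the two cogrowth series is not. \qed

\section{Final remarks and open problems}\label{s:final}

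\subsection{The Heisenberg group}
Is \eqref{eq:cong} undecidable in $\UT(3,\Z)$ for some $q$? Our construction for $m=4$ uses two Heisenberg subgroups with a common center: $\langle c,y\rangle$ stores the state, and $\langle x,r\rangle$ computes the square. We do not know how to make one subgroup do both. The conjecture in \cite[\S6.3]{PS22} on the standard generators of $\UT(3,\Z)$ is also not addressed here.

\subsection{The remaining moduli}
For $m\ge5$, Theorem~\ref{t:main} and Proposition~\ref{p:two} leave open exactly the squarefree moduli $q\ge3$. For $m=4$ they leave open the moduli $q\ge3$ not divisible by~$8$. The first cases to consider are $q=3$ with $m$ large, and $m=q=4$.

\subsection{Other groups}
Adjoining $q$ copies of a symmetric generating set works in any finitely generated overgroup. Hence every finitely generated group containing $\UT(4,\Z)$, for instance $\SL(4,\Z)$, has an undecidable congruence problem modulo $8$, and a symmetric generating multiset whose cogrowth series is not D-algebraic.

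\end{document}
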